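# A short proof of modularity for the rank-two attractor of the mirror bicubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Scheidegger proved that the middle cohomology of the mirror bicubic at $\lambda^6=-8$ splits into two modular motives of level 54. We give a short proof that stays on the bicubic in $\mathbb P^5$. The splitting comes down to conjugating one $2\times2$ matrix. The same calculation, together with the Hasse–Davenport relation, identifies the weight-two part with an explicit elliptic curve. The weight-four part is then identified from point counts small enough to do by hand.

## 1. Introduction

For a triple $x=(x_0,x_1,x_2)$ put
$$\sigma(x)=x_0^3+x_1^3+x_2^3,\qquad \pi(x)=x_0x_1x_2,\qquad m(x)=\tfrac13(x_0+x_1+x_2).$$
Let $V\subset\mathbb P^5_{\mathbb Q}$ be defined by
$$F_1=2\sigma(x)+3\pi(y)=0,\qquad F_2=\sigma(y)-12\pi(x)=0 .$$
Replacing $x$ by $x/\lambda$, with $\lambda=\sqrt{-2}$, turns $V$ into the Libgober–Teitelbaum bicubic [LT]
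$$\sigma(x)=3\lambda\pi(y),\qquad \sigma(y)=3\lambda\pi(x).\tag{1}$$
Let $G$ be the group of matrices $\operatorname{diag}(\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1,\beta_2)$ with $\alpha_i^3=\pi(\beta)$ and $\beta_j^3=\pi(\alpha)$, modulo scalars. This is the group $G_{81}$ of [CS], and $X=V/G$ is the $\mathbb Q$-model called $X^{(0)}$ there.

Let $f$ and $g$ be the newforms 54.4.a.c and 54.2.a.a of [LMFDB]. We write $\operatorname{Frob}_p$ for geometric Frobenius. The representations $\rho_{f,\ell}$ and $\rho_{g,\ell}$ are normalised so that $\operatorname{Frob}_p$ has trace $a_p(f)$ and $a_p(g)$.

**Theorem.**

1. *$X$ has a smooth projective crepant resolution $\widetilde X$ over $\mathbb Q$, which is a Calabi–Yau threefold. There is a decomposition of rational Hodge structures $H^3(\widetilde X,\mathbb Q)=M_{1,B}\oplus M_{2,B}$ with*
$$M_{1,B}\otimes\mathbb C=H^{3,0}\oplus H^{0,3},\qquad M_{2,B}\otimes\mathbb C=H^{2,1}\oplus H^{1,2}.$$
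*The integral classes in $M_{1,B}$ form a lattice of rank two, so $\widetilde X$ is a rank-two attractor.*

2. *This is the Betti realisation of a decomposition $h^3(\widetilde X)\simeq M_1\oplus M_2$ into André motives over $\mathbb Q$ of rank two and weight three. In particular $H^3_{\text{ét}}(\widetilde X_{\overline{\mathbb Q}},\mathbb Q_\ell)\simeq M_{1,\ell}\oplus M_{2,\ell}$ as Galois representations, for every prime $\ell$.*

3. *For every $\ell$ we have $M_{1,\ell}^{\rm ss}\simeq\rho_{f,\ell}^{\rm ss}$ and $M_{2,\ell}\simeq\rho_{g,\ell}(-1)$. For every prime $p>3$ with $p\ne\ell$,*
$$\det\bigl(1-T\operatorname{Frob}_p\mid H^3_{\text{ét}}(\widetilde X_{\overline{\mathbb Q}},\mathbb Q_\ell)\bigr)=(1-a_p(f)T+p^3T^2)(1-p\,a_p(g)T+p^3T^2).$$

### Previous work

Bönisch, Klemm, Scheidegger and Zagier [BKSZ] found this attractor point numerically. The theorem is due to Chen and Scheidegger [CS], whose proof is the only one I know.

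They pass to a fibre product of two Hesse pencils and compare it with $V$ through blow-ups and small resolutions. Using fixed loci and divisor classes, they compute the character of $\mathrm{SL}_2(\mathbb F_3)$ on its 40-dimensional $H^3$. They then count by computer the fixed points of Frobenius twisted by each element of two groups, of orders 27 and 24, using the Lang–Steinberg theorem. Finally they apply a criterion of Schütt to each summand.

Hodge splittings in other families have since been proved by Xiao and Wu [XW] and by Gaiur, Golyshev, Kerr and Pichon-Pharabod [GGKP], using transverse crossings of special loci.

### What is new

The contribution here is the proof. For a subgroup $G'\subset G$ of index three we write down a morphism of motives
$$\Phi:\ H^3(V)^G\longrightarrow H^3(V)^{G'}/H^3(V)^G .$$
The target has no $(3,0)$-part, so the splitting follows as soon as $\Phi\neq0$. That is a $2\times2$ matrix calculation. Moreover $\Phi$ embeds $M_2$ in the target, whose Galois representation turns out to be built from elliptic curves. This identifies the weight-two form without a Faltings–Serre argument. The traces on $M_1$ then follow by subtraction.

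We need no fibre product, birational comparison, divisor classes, character table or Lang–Steinberg computation. No result of [CS] is used.

Several ideas are borrowed.

- The automorphism $\psi$ of §3 is due to Chen and Scheidegger. Its linear form appears in the last remark of [CS, §5], after their proof of the splitting.
- As in [CS], we use a $G$-Hilbert scheme, a graph correspondence and, for $f$, Schütt's criterion and the tabulated Fourier coefficients.
- The non-vanishing of $\Phi$ is a transversality statement in the spirit of [XW, GGKP].
- Subtracting an elliptic part to isolate a weight-four part is the strategy of Hulek and Verrill [HV].
- The character sums in §5 are finite hypergeometric sums, as in [BCM].

## 2. Two quotients

Put $z=-1/8$. Let $G'\subset G$ be the kernel of the character $\pi(\beta)/\pi(\alpha)$, which maps $G$ onto $\mu_3$. The elements of $G'$ are represented by the $\alpha,\beta\in\mu_3^3$ with $\pi(\alpha)=\pi(\beta)=1$. Put $X'=V/G'$.

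**Lemma 1.** *Over an algebraically closed field of characteristic different from $2$ and $3$, the threefold $V$ is smooth. The map $u_i=x_i^3$, $v_j=y_j^3/4$ identifies the $G'$-orbits on $V$ with the points $(u:v)\in\mathbb P^5$ satisfying*
$$\pi(u)=m(v)^3,\qquad \pi(v)=z\,m(u)^3.\tag{2}$$
*The group $G/G'=\mu_3$ acts on these points by $(u:v)\mapsto(\zeta u:v)$.*

*Proof.* Suppose that the differentials of the equations (1) are dependent at a point of $V$, with coefficients $(a,b)\neq(0,0)$. Then
$$ax_i^2=\lambda b\,x_jx_k,\qquad by_i^2=\lambda a\,y_jy_k\qquad(\{i,j,k\}=\{0,1,2\}).$$
If $a=0$, then $y=0$ and at most one $x_i$ is nonzero, so $\sigma(x)=0$ forces $x=0$. The case $b=0$ is symmetric.

If $ab\ne0$, we have $ax_i^3=\lambda b\pi(x)$ and $by_i^3=\lambda a\pi(y)$. With (1) this gives $a\pi(y)=b\pi(x)$. Both sides are nonzero, since otherwise $x=y=0$. Taking products over $i$ gives $a^3=\lambda^3b^3$ and $b^3=\lambda^3a^3$. Hence $1=\lambda^6=-8$, a contradiction.

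The equations $F_1=F_2=0$ say that $\pi(y)=-2m(u)$ and $\pi(x)=m(v)$. Cubing gives (2). Conversely, given (2), we can choose cube roots $x_i$ of $u_i$ and $y_j$ of $4v_j$ with these two products, uniquely up to $G'$. The last assertion follows from the definition of $G$. ∎

## 3. The splitting

André motives over $\mathbb Q$ form a semisimple abelian category, with exact and faithful Betti and $\ell$-adic realisations [A]. The groups $G$ and $G'$ are Galois stable, so their averaging projectors $e$ and $e'$ are correspondences over $\mathbb Q$. Put
$$H=e\,h^3(V),\qquad H'=(e'-e)\,h^3(V).$$

Let $\omega=\exp(2\pi i/3)$ and $\Xi=(\omega^{jk})_{0\le j,k\le2}$. Then
$$\sigma(\Xi x)=3\sigma(x)+18\pi(x),\qquad \pi(\Xi x)=\sigma(x)-3\pi(x),\tag{3}$$
and the same identities hold for $\overline\Xi$. So the linear map $\psi(x,y)=(\Xi x,-\overline\Xi y)$ and its conjugate $\overline\psi$ both act on the equations by
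$$F_1\mapsto3F_1-3F_2,\qquad F_2\mapsto-6F_1-3F_2 .$$
They are therefore automorphisms of $V$. They are exchanged by $\operatorname{Gal}(\mathbb Q(\omega)/\mathbb Q)$, so
$$\Phi=(e'-e)\circ(\psi^*+\overline\psi{}^{\,*}):\ H\longrightarrow H'$$
is a morphism of motives over $\mathbb Q$.

**Proposition 2.** *The Hodge numbers of $H$ are $(1,1,1,1)$, and those of $\ker\Phi$ are $(1,0,0,1)$.*

*Proof.* We work over $\mathbb C$. Let $S$ be the space of cubic forms in $x,y$, and let $P=\langle F_1,F_2\rangle$.

*Step 1: the three-form.* A linear map $\gamma$ preserving $P$ multiplies the residue three-form $\Omega$ of $V$ by $\det\gamma/\det(\gamma^*|_P)$. For $\gamma\in G$ both determinants equal $\pi(\alpha)\pi(\beta)$. For $\psi$ and $\overline\psi$ both equal $-27$. So all these maps fix $\Omega$.

It follows that $H$ contains $H^{3,0}\oplus H^{0,3}$ and that $\Phi$ kills this plane. Also, contraction with $\Omega$ identifies $H^1(V,T_V)$ with $H^{2,1}(V)$, equivariantly for these maps.

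*Step 2: the Hodge numbers of $H$.* The Euler and normal bundle sequences give the usual equivariant description of first-order deformations:
$$0\to\mathfrak{pgl}_6\to\operatorname{Hom}(P,S/P)\to H^1(V,T_V)\to0.\tag{4}$$
Exactness on the left holds because $H^0(T_V)=H^{2,0}(V)=0$. Exactness on the right holds because $H^1(\mathcal O_V(1))=H^2(\mathcal O_V)=0$.

The cubic monomials that transform under $G$ like $F_1$ are the $x_i^3$ and $\pi(y)$. Those that transform like $F_2$ are the $y_j^3$ and $\pi(x)$. So $\operatorname{Hom}(P,S/P)^G$ has dimension $3+3$.

The invariants of $G$, or of $G'$, in $\mathfrak{pgl}_6$ are the diagonal matrices, a space of dimension 5. Hence $\dim H^{2,1}(V)^G=6-5=1$, which proves the first assertion.

*Step 3: $\Phi\ne0$.* Let $C=\langle\sigma(x),\pi(x)\rangle$. Setting $y=0$ is an isomorphism $P\to C$, and $C\cap P=0$. So we have an injection
$$\delta:\operatorname{End}(C)\to\operatorname{Hom}(P,S/P),\qquad \delta(D)(F)=D(F|_{y=0}) \bmod P .$$
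It is equivariant for $G$, $\psi$ and $\overline\psi$, which act on $\operatorname{End}(C)$ by conjugation. Write $[D]\in H^{2,1}(V)$ for the class of $\delta(D)$.

We claim that $[D]=0$ only if $D$ is scalar. The element $\delta(D)$ is fixed by $G'$ and by all permutations of the $x_i$ and of the $y_j$. If it comes from $\mathfrak{pgl}_6$, its unique preimage in (4) has the same invariance. That preimage is then diagonal and constant on each of the two blocks, so it is a multiple of $\sum x_i\partial/\partial x_i$. This vector field maps to $\delta(3\cdot\mathrm{id})$, which proves the claim.

In the basis $\sigma(x),\pi(x)$, the group $G$ acts on $C$, up to scalars, by the matrices $\operatorname{diag}(\zeta,1)$ with $\zeta\in\mu_3=G/G'$. Hence $e'$ fixes $[D]$, and $e$ replaces $D$ by its diagonal part. By (3), both $\psi$ and $\overline\psi$ act on $C$ by
$$A=\begin{pmatrix}3&1\\18&-3\end{pmatrix},\qquad A^2=27 .$$
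Take $D=\operatorname{diag}(1,0)$. Then $[D]$ is $G$-invariant, and
$$ADA^{-1}=\begin{pmatrix}1/3&1/9\\2&2/3\end{pmatrix},\qquad\text{so}\qquad \Phi[D]=2\left[\begin{pmatrix}0&1/9\\2&0\end{pmatrix}\right]\neq0 .$$
Thus $\Phi$ is injective on the $(2,1)$-line of $H$. By complex conjugation it is injective on the $(1,2)$-line. ∎

Put $M_1=\ker\Phi$, and let $M_2$ be a complement of $M_1$ in $H$. Then $M_2$ has Hodge numbers $(0,1,1,0)$, and over $\mathbb Q$ we have
$$H=M_1\oplus M_2,\qquad \Phi:M_2\hookrightarrow H'.\tag{5}$$

## 4. The resolution

We use two general theorems. Both concern a finite abelian group $G$ acting faithfully on a smooth complex projective threefold $V$ and fixing a nowhere vanishing three-form.

- The closure of the set of free orbits in $\operatorname{Hilb}^{|G|}(V)$ is a crepant resolution of $V/G$ [BKR, Theorem 1.2].
- The Betti numbers of a projective crepant resolution are those of the orbifold cohomology [Y]. This is $\bigoplus_{\gamma\in G}H^*(V^\gamma/G)$, with the degrees on each component shifted by an even integer.

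In our case the set of free orbits is Galois stable. So its closure $\widetilde X$ is a projective variety over $\mathbb Q$. The resolution $r:\widetilde X\to X$ is defined over $\mathbb Q$, because it commutes with the Galois action on the dense set of free orbits.

The canonical bundle of $\widetilde X$ is trivial by crepancy. Quotient singularities are rational, so $H^i(\mathcal O_{\widetilde X})=H^i(\mathcal O_V)^G=0$ for $i=1,2$. Thus $\widetilde X$ is Calabi–Yau.

**Proposition 3.** *There is an isomorphism $h^3(\widetilde X)\simeq H$ of motives over $\mathbb Q$.*

*Proof.* We first check the known bound $b_3(\widetilde X)\le4$. The identity of $G$ contributes $\dim H=4$ to the odd orbifold cohomology. So it suffices to show that, for $\gamma\neq1$, every curve in $V^\gamma/G$ is rational. Note that $V^\gamma/G$ is normal, since $V^\gamma$ is smooth.

Only finitely many points of $V$ have $x=0$ or $y=0$. Suppose $\gamma$ fixes a point with $x\ne0\ne y$, and scale $\gamma$ so that it fixes the vector $(x,y)$. Then some $\alpha_i$ and some $\beta_j$ equal 1, so $\pi(\alpha)=\pi(\beta)=1$. Hence one block of $\gamma$ has two entries different from 1, and the two corresponding coordinates vanish.

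By symmetry we may consider the locus $x_1=x_2=0$. There (2) reads $m(v)=0$ and $27\pi(v)=zu_0^3$. So the $G$-orbits in this locus map bijectively to the line $m(v)=0$ in $\mathbb P^2$. Therefore $V^\gamma/G$ is a disjoint union of points and smooth rational curves, and $b_3(\widetilde X)\le4$.

Let $q:V\to X$ be the quotient map. Resolve the graph of $V\dashrightarrow\widetilde X$ over $\mathbb Q$, and let $\varphi_1$ and $\varphi_2$ be the projections to $V$ and $\widetilde X$. Then $\varphi_1$ is birational and $r\varphi_2=q\varphi_1$, so on Betti cohomology
$$\varphi_{1*}\varphi_2^*r^*=\varphi_{1*}\varphi_1^*q^*=q^*.$$
The image of $q^*$ is the four-dimensional space $H^3(V,\mathbb Q)^G$. Since $b_3(\widetilde X)\le 4$, the correspondence $\varphi_{1*}\varphi_2^*$ maps $H^3(\widetilde X,\mathbb Q)$ isomorphically onto that space. The Betti realisation is exact and faithful, so this is an isomorphism of motives. ∎

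A rational plane meets a full lattice in a lattice of rank two. So Propositions 2 and 3 prove parts 1 and 2 of the Theorem.

## 5. Counting points

Let $p>3$ be prime. For $s\in\mathbb F_p^\times$ put
$$N(s)=\#\{u\in\mathbb F_p^3:\ u_0+u_1+u_2=3,\ u_0u_1u_2=s\},\qquad a(s)=p-2-N(s).$$
Inclusion–exclusion gives $\sum_sN(s)=p^2-3p+3$, so $\sum_sa(s)=-1$.

Let $E$ be the plane cubic $\pi(u)=-8m(u)^3$. It has three points with $m(u)=0$, so $a_p(E)=a(-8)$. The substitution $u=(-y/x,\,8/x,\,x^2/y)$ identifies $E$ with $y^2+3xy-8y=x^3$. Replacing $(x,y)$ by $(x-1,\,y-x+6)$ gives
$$y^2+xy+y=x^3-x^2-14x+29 .$$
This is the curve 54.b2, whose newform is the twist of $g$ by $\varepsilon=\left(\frac{-3}{\cdot}\right)$ [LMFDB]. Thus $a_p(g)=\varepsilon(p)a_p(E)$.

Let $E_0$ be the Fermat cubic.

**Proposition 4.** *For $p>3$ and $p\neq\ell$, the representations $H_\ell$ and $H'_\ell$ are unramified at $p$, and*
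$$t_p:=\operatorname{tr}(\operatorname{Frob}_p\mid H_\ell)=-\sum_{s\in\mathbb F_p^\times}a(s)\,a(z/s),\tag{6}$$
$$\operatorname{tr}(\operatorname{Frob}_p\mid H'_\ell)=p\bigl((1+\varepsilon(p))\,a_p(E)+4a_p(E_0)\bigr).\tag{7}$$

*Proof.* By Lemma 1, $V$ has good reduction at $p$, so both representations are unramified. Outside degree three, the cohomology of $V$ is spanned by powers of the hyperplane class. The Lefschetz formula for the quotients of $V_{\mathbb F_p}$ by $G$ and $G'$ therefore gives
$$\#X(\mathbb F_p)=1+p+p^2+p^3-t_p,\qquad \#X(\mathbb F_p)-\#X'(\mathbb F_p)=\operatorname{tr}(\operatorname{Frob}_p\mid H'_\ell).$$

*Step 1: parametrising the points.* Six points of (2) have $u=0$ or $v=0$. They are rational and fixed by $\mu_3$.

Choose a representative in $\mathbb F_p^3$ for each point of $\mathbb P^2(\mathbb F_p)$, with $m=0$ or $m=1$. The other rational points of $X'$ are the $(tu:v)$, where $u,v$ are representatives, $t\in\mathbb F_p^\times$, and $R=t^3$ satisfies
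$$R\,\pi(u)=m(v)^3,\qquad \pi(v)=zR\,m(u)^3.\tag{8}$$
The other rational points of $X$ are Frobenius-stable $\mu_3$-orbits. They correspond to all solutions $(u,v,R)$ of (8) with $R\in\mathbb F_p^\times$.

For a character $\theta$ of $\mathbb F_p^\times$ with $\theta^3=1$, let $\Sigma(\theta)$ be the sum of $\theta(R)$ over these solutions. Put $J(\theta)=\sum_{c\ne0,1}\theta(c(1-c))$. Note that $-1$ and $z$ are cubes. There are four cases.

- If $m(u)=m(v)=0$, there are nine pairs $(u,v)$, and $R$ is arbitrary.
- If $m(u)=0$ and $m(v)=1$, then $\pi(v)=0$, which leaves $3(p-1)$ choices of $v$. Also $R=1/\pi(u)$, with $u$ proportional to $(c,1-c,-1)$ for some $c\neq0,1$.
- If $m(u)=1$ and $m(v)=0$, the situation is symmetric, with $R=\pi(v)/z$.
- If $m(u)=m(v)=1$, then $\pi(u)=s$ and $\pi(v)=z/s$, where $s=1/R$.

Hence
$$\Sigma(\theta)=9\sum_R\theta(R)+3(p-1)\bigl(J(\theta)+J(\bar\theta)\bigr)+\sum_s\bar\theta(s)N(s)N(z/s).\tag{9}$$

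*Step 2: proof of (6).* Taking $\theta=1$ and substituting $N=p-2-a$ gives
$$\#X(\mathbb F_p)=6+9(p-1)+6(p-1)(p-2)+(p-1)(p-2)^2+2(p-2)+\sum_sa(s)a(z/s).$$
The polynomial part equals $1+p+p^2+p^3$, which proves (6).

*Step 3: proof of (7).* If $p\equiv2\pmod3$, cubing is a bijection of $\mathbb F_p$. Then $\#X'(\mathbb F_p)=\#X(\mathbb F_p)$ and $a_p(E_0)=0$, so both sides of (7) vanish.

Now let $p\equiv1\pmod 3$, and let $\chi$ be a character of order three. Each $R$ has $1+\chi(R)+\bar\chi(R)$ cube roots. So the trace on $H'_\ell$ is $-\Sigma(\chi)-\Sigma(\bar\chi)$.

For a character $\eta$ put $\widehat N(\eta)=\sum_sN(s)\eta(s)$. This is $\eta(27)$ times the Jacobi sum $J(\eta,\eta,\eta)$. Write $\tau$ for the Gauss sum. The classical formulas [IR, Chapter 8] give
$$\widehat N(\eta)=\eta(27)\frac{\tau(\eta)^3}{\tau(\eta^3)},\qquad \widehat N(\eta)\widehat N(\bar\eta)=p^2\qquad(\eta^3\ne1),$$
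$$\widehat N(\chi)=-J(\chi),\qquad J(\chi)J(\bar\chi)=p,\qquad J(\chi)+J(\bar\chi)=-a_p(E_0).$$
The Hasse–Davenport product formula [BEW, §11.3] states that
$$\eta(27)\,\tau(\eta)\tau(\eta\chi)\tau(\eta\bar\chi)=p\,\tau(\eta^3).$$
Cubing it gives $\widehat N(\eta)\widehat N(\eta\chi)\widehat N(\eta\bar\chi)=p^3$ when $\eta^3\ne1$. Together with $\widehat N(1)=p^2-3p+3$, this yields
$$\widehat N(\eta\chi)\widehat N(\eta\bar\chi)-p\widehat N(\bar\eta)=\begin{cases}0,&\eta^3\neq1,\\ -p(p-1)(p-2),&\eta=1,\\ -(p-1)(p-3)J(\bar\eta),&\eta=\chi,\bar\chi.\end{cases}$$
Multiply by $\bar\eta(z)/(p-1)$ and sum over $\eta$. Since $\chi(s)\bar\chi(z/s)=\bar\chi(s)$, orthogonality of characters gives
$$\sum_s\bar\chi(s)N(s)N(z/s)-pN(1/z)=-p(p-2)+(p-3)\,a_p(E_0).$$
Here $N(1/z)=N(-8)=p-2-a_p(E)$. Substituting in (9), we get
$$\Sigma(\chi)=-p\,a_p(E)-2p\,a_p(E_0).$$
The same holds for $\bar\chi$, and (7) follows. ∎

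### Nine primes

The following table lists the values of $a$.

| $p$ | $z \bmod p$ | $a(1),a(2),\dots,a(p-1)$ |
|---|---|---|
| 5 | 3 | −1, −3, 0, 3 |
| 7 | 6 | 1, −1, 2, −4, 2, −1 |
| 11 | 4 | −1, 3, 3, 0, 6, 0, −6, 0, −3, −3 |
| 13 | 8 | 1, −4, 2, −1, −4, 5, 2, 5, −4, −1, 2, −4 |
| 17 | 2 | −1, 0, 3, 3, −6, 6, 6, 3, 0, −3, −6, −6, 6, −3, −3, 0 |
| 19 | 7 | 1, 2, −1, −4, −4, 5, −7, 2, 2, 8, 2, 2, −7, 5, −4, −4, −1, 2 |
| 23 | 20 | −1, 6, 6, 0, 0, −3, 3, −9, −6, 3, −6, 0, 6, −3, 6, 9, −3, 3, 0, 0, −6, −6 |
| 31 | 27 | 1, 5, −4, −4, −4, 8, 2, 5, 5, −7, 2, −1, 8, −10, −4, −4, −4, −10, 8, −1, 2, −7, 5, 5, 2, 8, −4, −4, −4, 5 |
| 37 | 23 | 1, 2, −4, −1, 8, 2, 2, 2, 2, 2, −7, −7, −4, −7, 11, 8, −10, 5, −10, 5, −10, 8, 11, −7, −4, −7, −7, 2, 2, 2, 2, 2, 8, −1, −4, 2 |

Each row can be checked by listing the triples with sum 3. By hand it is quicker to use the congruence
$$a(s)\equiv\sum_{0\le k<p/3}\frac{(3k)!}{k!^3}\Bigl(\frac{s}{27}\Bigr)^k\pmod p,$$
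which comes from expanding $N(s)\equiv\sum_{b,c\neq0}\bigl(1-(3-b-c-\tfrac{s}{bc})^{p-1}\bigr)$. Cyclic permutation of triples shows that $N(s)\equiv0\pmod3$ for $s\ne1$, and that $N(1)\equiv1\pmod 3$. These congruences and Hasse's bound $|a(s)|\le2\sqrt p$ determine $a(s)$.

Formula (6) now gives the next table. For example, $t_5=-2\bigl(a(1)a(3)+a(2)a(4)\bigr)=18$.

| $p$ | 5 | 7 | 11 | 13 | 17 | 19 | 23 | 31 | 37 |
|---|---|---|---|---|---|---|---|---|---|
| $t_p$ | 18 | 22 | −90 | −32 | −72 | −68 | 36 | 202 | 76 |
| $a_p(g)=\varepsilon(p)a(-8)$ | 3 | −1 | −3 | −4 | 0 | 2 | −6 | 5 | 2 |
| $t_p-p\,a_p(g)$ | 3 | 29 | −57 | 20 | −72 | −106 | 174 | 47 | 2 |

The last row agrees with the coefficients $a_p(f)$ in [LMFDB].

## 6. Modularity

We now prove part 3 of the Theorem. By (7), Chebotarev density and the Brauer–Nesbitt theorem,
$$(H'_\ell)^{\rm ss}\simeq\Bigl(\rho_{g,\ell}\ \oplus\ (\rho_{g,\ell}\otimes\varepsilon)\ \oplus\ H^1_\ell(E_0)^{\oplus4}\Bigr)(-1).$$
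Each summand in the bracket is $H^1$ of an elliptic curve over $\mathbb Q$. By [F] such a representation is semisimple with endomorphism algebra $\mathbb Q_\ell$, hence irreducible. So the embedding in (5) shows that, for every $\ell$,
$$M_{2,\ell}\ \text{ is isomorphic to }\ \rho_{g,\ell}(-1),\quad(\rho_{g,\ell}\otimes\varepsilon)(-1),\quad\text{or}\quad H^1_\ell(E_0)(-1).\tag{10}$$

**The weight-two part for $\ell=2$.** In the three cases of (10), the trace of $\operatorname{Frob}_{11}$ on $M_{2,2}$ is $-33$, $33$ or $0$. Since $t_{11}=-90$, its trace on $M_{1,2}$ is then $-57$, $-123$ or $-90$. By Deligne's theorem [D], this trace has absolute value at most $2\cdot11^{3/2}<73$. Hence $M_{2,2}\simeq\rho_{g,2}(-1)$.

**The weight-four part for $\ell=2$.** We use the following form of the Faltings–Serre–Livné method.

> **Schütt's criterion** [S, Proposition 1]. Consider two 2-dimensional 2-adic representations of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, unramified outside $\{2,3\}$, with the same determinant and with even trace at $\operatorname{Frob}_{11}$ or $\operatorname{Frob}_{13}$. If their traces agree at $\operatorname{Frob}_p$ for $p=5,7,11,13,17,19,23,31,37$, then their semisimplifications are isomorphic.

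The choice between arithmetic and geometric Frobenius does not matter here, since we may dualise both representations.

Both $M_{1,2}$ and $\rho_{f,2}$ are unramified outside $\{2,3\}$. The cup product is alternating and is nondegenerate on $H^{3,0}\oplus H^{0,3}$. Hence $\det M_{1,2}=\mathbb Q_2(-3)=\det\rho_{f,2}$.

The trace of $\operatorname{Frob}_p$ on $M_{1,2}$ is $t_p-p\,a_p(g)$. By the last table, this equals $a_p(f)$ at the nine primes, and it is even at 13. The criterion gives $M_{1,2}^{\rm ss}\simeq\rho_{f,2}^{\rm ss}$.

**All $\ell$.** We have now shown that $t_p=a_p(f)+p\,a_p(g)$ for every $p>3$. By (6), $t_p$ does not depend on $\ell$. Hence for every $\ell$,
$$H_\ell^{\rm ss}\simeq\rho_{f,\ell}^{\rm ss}\oplus\rho_{g,\ell}(-1).\tag{11}$$
By (10), $M_{2,\ell}$ is irreducible of dimension two, so it is one of these two summands. Again by (10), its trace at $\operatorname{Frob}_p$ is an integer divisible by $p$, for all $p>3$ with $p\neq\ell$. But $a_5(f)=3$ and $a_7(f)=29$, and at least one of the primes 5 and 7 differs from $\ell$. Therefore
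$$M_{2,\ell}\simeq\rho_{g,\ell}(-1),\qquad M_{1,\ell}^{\rm ss}\simeq\rho_{f,\ell}^{\rm ss}.$$

Finally, by Propositions 3 and 4, $H^3_{\text{ét}}(\widetilde X_{\overline{\mathbb Q}},\mathbb Q_\ell)\simeq H_\ell$ is unramified at every $p>3$ with $p\ne\ell$. The stated Frobenius polynomial follows from (11). This completes the proof of the Theorem. ∎
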